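\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Lo}{\mathcal L^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\title{On the existence of noncommutative spectral sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wahl's two definitions of the noncommutative spectral flow agree for paths that admit local trivializing families. We determine exactly when this hypothesis holds. We find the complete obstruction to the existence of a generalized spectral section on the standard Hilbert module over any $\sigma$-unital $C^*$-algebra, and we characterize the unital $C^*$-algebras for which the hypothesis can be dropped. Under a comparison condition the characterization depends only on the pairing of $K_0$ with traces; in general it does not.
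\end{abstract}

\section{Introduction}

The spectral flow of Atiyah--Patodi--Singer \cite{APS} is a signed count of the eigenvalues that cross zero along a path of selfadjoint Fredholm operators. Over a unital $C^*$-algebra $\A$ the count is replaced by a comparison of spectral sections \cite{MP,DZ,Wu,LP}. Wahl \cite{W} gave two definitions for paths of regular selfadjoint Fredholm operators on the standard Hilbert module $H_\A$ with invertible endpoints. The first, $\spfl_i$, adds up relative indices of generalized spectral sections. The second, $\spfl$, uses Bott periodicity. Her comparison theorem \cite[Theorem 4.4]{W} says that $\spfl_i=\spfl$, provided that trivializing families exist locally along the path. In this paper we find out precisely when that proviso is satisfied, both for a given path and for all paths over a given algebra.

The hypothesis is known to be unnecessary under stronger continuity assumptions. Ng--Sutradhar--Wang \cite{NSW} treat norm continuous paths of bounded operators, and Bourne--Carey--van den Dungen--Rennie \cite{BCDR} treat Riesz continuous paths; see also \cite{Pr}. For Wahl's class of paths the hypothesis is retained in \cite{BCDR}.

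Behind it lies the existence problem for spectral sections of a single operator $D$, which amounts to lifting a projection from a corona algebra. The index of $D$ in $K_1(\A)$ must vanish. This is sufficient for families of Dirac operators \cite{MP}, and more generally if the positive and the negative part of $D$ are both very full \cite{LP}, \cite[\S 10.1]{DGM}. It is also sufficient if $\A$ has real rank zero, by the lifting results going back to \cite{BP}. It is not sufficient in general \cite{BL,NSW}. Necessary and sufficient conditions were found by Brown--Lee \cite{BL} for functions on an interval, a line or a circle, and were extended by Lee \cite{Le} to certain algebras of coefficients.

We solve this problem for every $\sigma$-unital algebra (Theorem \ref{crit}). If the index vanishes, then $D$ acquires a generalized spectral section $P$ after a free module $\A^n$ has been added. The summand $\A^n$ can be removed if and only if $n[1]\in K_0(\A)$ is the sum of a class lying stably below $P$ and a class lying stably below $1-P$. For simple algebras with strict comparison this becomes a pair of inequalities for the de la Harpe--Skandalis determinant of the unitary that defines $\spfl$ (Theorem \ref{det}).

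Our main result, Theorem \ref{main}, is that Wahl's theorem holds without its hypothesis for all paths over $\A$ if and only if $\A$ has the following weak Riesz decomposition property.
\begin{itemize}
\item[(R)] For every sequence $(a_k)_{k\ge1}$ in $\A$ with $0\le a_k\le 1$ there are $N\ge1$, $m\ge0$ and a projection $p$ in a matrix algebra over $\A$ such that
\begin{equation}\label{R}
p\precsim 1_m\oplus a_1\oplus\dots\oplus a_N,\qquad 1_{m+1}\precsim p\oplus(1-a_1)\oplus\dots\oplus(1-a_N).
\end{equation}
\end{itemize}
Here $\precsim$ is Cuntz subequivalence. If (R) fails, there is a counterexample that is gap continuous and has compact resolvents. A single trivializing family on all of $[0,1]$ exists for every path if and only if $\A$ has no normalized quasitrace (Theorem \ref{global}). For the odd spectral flow the hypothesis is always superfluous.

Property (R) can be decided in many cases. For exact algebras with traces and finite radius of comparison it holds if and only if no ray in $\Aff T(\A)$ moves away from the image of $K_0(\A)$ at full speed (Theorem \ref{rays}). If there are finitely many extremal traces, this means that projections separate traces. Thus the hypothesis can be dropped for the Jiang--Su algebra. It can also be dropped for the reduced $C^*$-algebras of torsion-free non-elementary hyperbolic groups. For $C(X)$ it can be dropped only if $X$ is totally disconnected. We end with a simple algebra with a unique trace for which (R) fails, which shows that some comparison condition is needed in the tracial description.

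\tableofcontents

\section{Trivializing operators and lifts of projections}

Let $\A$ be a unital complex $C^*$-algebra and $H$ a countably generated Hilbert $\A$-module. We use the notation of \cite{W}. In particular $B(H)$ and $K(H)$ are the adjointable and the compact operators, and $RSF(H)$ is the set of regular selfadjoint Fredholm operators. The results of \cite{W} on $H_\A$ apply to $H$ after adding the identity of $H_\A$. \emph{Invertible} means having a bounded inverse, and $T\equiv T'$ means that $T-T'$ is compact. A \emph{path} is an element $(D_t)$ of $RSF(C([0,1],H))$.

For $D\in RSF(H)$ choose $\ve>0$ such that $\phi(D)$ is compact for all continuous $\phi$ supported in $[-2\ve,2\ve]$, see \cite[Prop.~2.1]{W}. Set
$$\chi(x)=\frac{x}{\max(|x|,\ve)},\qquad a_D=\tfrac12(1+\chi(D)),\qquad u_D=e^{2\pi i a_D}\in 1+K(H).$$
The image $p_D$ of $a_D$ in $B(H)/K(H)$ is a projection independent of $\ve$. The index of $D$ is $\ind^o(D)=[u_D]\in K_1(\A)$. A \emph{lift} for $D$ is a projection $Q\in B(H)$ with $Q\equiv a_D$.

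A \emph{trivializing operator} for $D$ is a selfadjoint $A\in B(H)$ that is compact on $\dom D$ with the graph norm and makes $D+A$ invertible. Then $1_{\ge0}(D+A)$ is called a \emph{generalized spectral section}. A \emph{trivializing family} for a path over a compact interval $J$ is a trivializing operator for $(D_t)_{t\in J}$ on $C(J,H)$. For projections $P\equiv Q$ the relative index $\ind(P,Q)\in K_0(\A)$ is the Fredholm index of $QP:\Ran P\to\Ran Q$; see \cite[\S3.2]{W} and \cite{Ex}.

Let $(D_t)$ be a path with invertible endpoints. For small $\ve$ the unitaries $u_{D_t}$ form a loop, and $\spfl(D_t)\in K_0(\A)$ is its class under Bott periodicity. Suppose that trivializing families exist locally. Choose $0=t_0<\dots<t_l=1$ and generalized spectral sections $(P^j_t)$ over $[t_{j-1},t_j]$, and put $P^0_0=1_{\ge0}(D_0)$ and $P^{l+1}_1=1_{\ge0}(D_1)$. Then \cite[Theorem 4.4]{W} states that
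\begin{equation}\label{wahl}
\spfl(D_t)=\spfl_i(D_t,0,0):=\sum_{j=0}^{l}\ind(P^{j+1}_{t_j},P^j_{t_j}).
\end{equation}

For bounded operators the next lemma is in \cite{NSW}.

\begin{lem}\label{lift}
An operator $D\in RSF(H)$ has a trivializing operator if and only if it has a lift. In this case it has a compact trivializing operator.
\end{lem}

\begin{proof}
If $A$ is trivializing, then $\chi(D+A)\equiv\chi(D)$ by \cite[Prop.~3.7]{W}. For small $\ve$ this says that $1_{\ge0}(D+A)$ is a lift.

Conversely let $Q$ be a lift and $k=2Q-1-\chi(D)\in K(H)$. Choose an even function $\phi\in C_c(\mathbb R)$ with values in $[0,1]$ such that $k'=\phi(D)k\phi(D)$ satisfies $\|k-k'\|\le\frac12$. Let $w(x)=\max(|x|,\ve)^{1/2}$ and $A=(w\phi)(D)\,k\,(w\phi)(D)$, a compact selfadjoint operator. For $x\in\dom D$ we have
$$(D+A)x=w(D)(\chi(D)+k')w(D)x,$$
hence $\|(D+A)x\|\ge\frac\ve2\|x\|$. Being regular and selfadjoint, $D+A$ is invertible.
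\end{proof}

If $D$ has compact resolvents, these conditions are also equivalent to the existence of a spectral section in the original sense \cite[Lemma 3.1]{W}.

\begin{lem}\label{local}
Let $(D_t)$ be a path and $s\in[0,1]$. There is a trivializing family over a neighborhood of $s$ if and only if $D_s$ has a trivializing operator.
\end{lem}

\begin{proof}
Necessity follows by evaluating a lift at $s$. For the converse choose $\ve$ for the whole path. By Lemma \ref{lift} there is a selfadjoint $k\in K(H)$ such that $F_t=\chi(D_t)+k$ satisfies $F_s^2=1$. The family $F_t^2-1$ belongs to $K(C([0,1],H))=C([0,1],K(H))$. So it has norm at most $\frac12$ on a compact interval $J$ that is a neighborhood of $s$. Then $F=(F_t)_{t\in J}$ is invertible and $1_{\ge0}(F)$ is a lift for $(D_t)_{t\in J}$. Apply Lemma \ref{lift} on $C(J,H)$.
\end{proof}

\begin{ddd}
A {\rm stable section of order $n$} for $D\in RSF(H)$ is a projection $P$ on $\A^n\oplus H$ with $P\equiv 0\oplus a_D$.
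\end{ddd}

Since the identity of $\A^n$ is compact, this is the same as a lift for $1_n\oplus D$. The following is a form of the stabilization that is customary in family index theory.

\begin{lem}\label{stable}
The operator $D$ has a stable section of some order if and only if $\ind^o(D)=0$.
\end{lem}

\begin{proof}
If $P$ is a stable section and $k=(0\oplus a_D)-P$, then $e^{2\pi i(P+sk)}$ joins $1$ to $1\oplus u_D$ in $1+K(\A^n\oplus H)$.

Now let $\ind^o(D)=0$. Identify $H\oplus H_\A$ with $H_\A$. Since $K_0(B(H_\A))=0$, the exponential map $K_0(B(H_\A)/K(H_\A))\to K_1(\A)$ is injective. Hence $p=p_D\oplus0$ has class zero. So for some $m,l$ the projections $p\oplus 1_m\oplus0_l$ and $0\oplus1_m\oplus 0_l$ are homotopic. The second lifts to a projection, and therefore so does the first. We obtain a projection $P'=(a_D\oplus R)+k$ on some $H\oplus H_\A^r$, where $k$ is compact and $R$ is a projection that is diagonal in the standard basis.

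Let $c$ be the projection onto the sum of $H$ and the span of $n$ basis vectors, chosen so that $\|k-ckc\|<\frac12$. The operator $T=(a_D\oplus R)+ckc$ commutes with $c$, and $\frac12$ is not in its spectrum. Moreover $1_{\ge1/2}(T)\equiv T$. The restriction of $1_{\ge 1/2}(T)$ to $\Ran c$ is a stable section.
\end{proof}

\section{The obstruction to generalized spectral sections}

\subsection{Classes below a Hilbert module}

For a finitely generated projective module $V$ we write $V\le E$ if $V$ is isomorphic to an orthogonal summand of the Hilbert module $E$. Equivalently, there is an adjointable $T:V\to E$ with $T^*T$ invertible.

\begin{ddd}
For a countably generated Hilbert $\A$-module $E$ let
$$\Sigma(E)=\{[V]-m[1]~|~m\ge0,\ V\le E\oplus\A^m\}\subset K_0(\A).$$
For a projection $P\in B(H)$ let $\Sigma(P)=\Sigma(\Ran P)$. For a positive $b\in M_N(\A)$ let $\Sigma(b)=\Sigma(\ov{b\A^N})$.
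\end{ddd}

These are the $K_0$-classes below $[E]$ in the augmented Cuntz semigroup of Robert and Santiago \cite{RS}. We need only the following elementary facts.
\begin{itemize}
\item[(a)] $\Sigma(0)=-K_0(\A)^+$. If $E$ is a closed submodule of $E'$, then $\Sigma(E)\subset\Sigma(E')$, because bounded module maps defined on $V$ are adjointable.
\item[(b)] $\Sigma(\bigoplus_{k\ge1}E_k)=\bigcup_N\Sigma(\bigoplus_{k\le N}E_k)$, because a map defined on $V$ is the norm limit of its truncations.
\item[(c)] $\Sigma(b)$ consists of the classes $[p]-m[1]$ with $p$ a projection and $p\precsim b\oplus1_m$. So $b\precsim b'$ implies $\Sigma(b)\subset\Sigma(b')$.
\item[(d)] If $\iota:\A^N\to H$ is an isometry and $P\in B(H)$ is a projection, then $\Sigma(\iota^*P\iota)\subset\Sigma(P)$. Indeed $\ov{\iota^*P\iota\A^N}\cong\ov{P\iota\A^N}\subset\Ran P$.
\item[(e)] If $n[1]\in\Sigma(E_+)+\Sigma(E_-)$, then there are $l$ and $V_\pm\le E_\pm\oplus\A^l$ with $V_+\oplus V_-\cong\A^{n+2l}$. By definition this holds with equality in $K_0(\A)$ in place of isomorphism. Adding a large free module to both $V_+$ and $V_-$ turns the equality into an isomorphism.
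\end{itemize}

\begin{lem}\label{relind}
If $P\equiv Q$ are projections, then $\ind(P,Q)\in\Sigma(P)$.
\end{lem}

\begin{proof}
Let $T=QP:\Ran P\to\Ran Q$. The operator $C=Q-TT^*$ on $\Ran Q$ is positive and compact. Hence there is $S:\A^m\to\Ran Q$ with $\|C-SS^*\|<1$. Then $TT^*+SS^*$ is invertible, so the Fredholm operator $(T,S):\Ran P\oplus\A^m\to\Ran Q$ is onto. Its kernel $V$ is a finitely generated projective summand. Since $S$ is compact, $[V]=\ind(T,S)=\ind T+m[1]$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{crit}
Assume one of the following:
\begin{enumerate}
\item $H=H_\A$;
\item $\A$ is the unitization of a $\sigma$-unital $C^*$-algebra $\B$ and $H=H_\B$;
\item $\A$ has stable rank one.
\end{enumerate}
Let $D\in RSF(H)$ with $\ind^o(D)=0$, and let $P$ be any stable section for $D$, of order $n$. Then $D$ has a generalized spectral section if and only if
\begin{equation}\label{cond}
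n[1]\in\Sigma(P)+\Sigma(1-P).
\end{equation}
\end{theorem}

\begin{proof}
Let $Q$ be a lift, and set $Q_+=0\oplus Q$ and $Q_-=0\oplus(1-Q)$. Then $P\equiv Q_+$ and $1-P\equiv Q_-$. The sum $\ind(P,Q_+)+\ind(1-P,Q_-)$ is the index of
$$Q_+P+Q_-(1-P):\A^n\oplus H\to H.$$
This is a compact perturbation of the coordinate projection, so its index is $n[1]$. Lemma \ref{relind} gives (\ref{cond}).

Conversely assume (\ref{cond}). Take $l$ as in (e), and replace $P$ by $1_l\oplus0_l\oplus P$ and $n$ by $n+2l$. Then there are compact projections $q_+\le P$ and $q_-\le1-P$ such that $q=q_++q_-$ has range isomorphic to $\A^n$. We claim that $UqU^*=1_n\oplus0$ for some unitary $U\equiv1$. Granting this, $U(P-q_+)U^*$ is a projection orthogonal to $1_n\oplus 0$ and congruent to $0\oplus a_D$. Its restriction to $H$ is a lift, and Lemma \ref{lift} applies.

In case 3 the algebra $K(\A^n\oplus H)$ is a hereditary subalgebra of $K(H_\A)$. So it has stable rank one, and equivalent projections in it are conjugate by a unitary $U\equiv 1$.

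We treat cases 1 and 2 together, writing $\B=\A$ in case 1. Let $v=(w,s):\A^n\to\A^n\oplus H_\B$ be an isometry onto $\Ran q$. Norm homotopic compact projections are conjugate by a unitary $U\equiv1$. So it suffices to join $v$ to $(1,0)$ by a norm continuous path of isometries.

We have $1-w^*w=s^*s\in M_n(\B)$. In case 2 the scalar part of $w$ is therefore unitary, and after composing $v$ with its inverse we may assume $w-1\in M_n(\B)$. There is a strongly continuous path of isometries of $l^2(\mathbb N)$ from the identity to the $n$-fold shift. Applied to $s$ it gives a norm continuous path, so we may assume that the first $n$ coordinates of $s$ vanish. Regard $|s|=(1-w^*w)^{1/2}$ as a map into these $n$ coordinates. The isometries $(w,\cos\theta\,s+\sin\theta\,|s|)$ join $v$ to $(w,|s|)$. Finally, with $w_t=(1-t)w+t$, the isometries $(w_t,(1-w_t^*w_t)^{1/2})$ join $(w,|s|)$ to $(1,0)$.
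\end{proof}

{\bf Remarks.}
(1) Every projection in the corona algebra of $\B\otimes K(l^2)$ is of the form $p_D$. So Lemma \ref{stable} and case 2 decide which projections lift from the corona algebra of an arbitrary $\sigma$-unital stable $C^*$-algebra. Condition (\ref{cond}) takes the place of the rank inequalities in \cite{BL}.

(2) Let $H=H_\A$ and $\ind^o(D)=0$. Suppose that $p_D$ is very full, that is, $x^*p_Dx=1$ for some $x$. Then $X^*PX\equiv1$ for some $X:H_\A\to\A^n\oplus H_\A$. Restricting $X$ to a tail of $H_\A$ shows that $\Ran P$ contains a copy of $H_\A$. Hence $\Sigma(P)=K_0(\A)$ and (\ref{cond}) holds. The same is true with $1-p_D$ in place of $p_D$. Thus one of the two fullness assumptions of \cite{LP} is enough.

\subsection{The obstruction as a determinant}

Let $T(\A)$ be the set of tracial states, extended without normalization to matrices, and let $d_\tau(b)=\lim_k\tau(b^{1/k})$. Note that $\xi\in\Sigma(b)$ implies $\tau(\xi)\le d_\tau(b)$. In this subsection $\A$ is simple, $T(\A)\ne\emptyset$, and $\A$ has \emph{strict comparison}: $b\precsim c$ whenever $d_\tau(b)<d_\tau(c)$ for all $\tau\in T(\A)$. By (c), if $\tau(\xi)<d_\tau(b)$ for all $\tau$, then $\xi\in\Sigma(b)$.

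Let $\Lo$ be the Banach ideal of $B(H_\A)$ formed by the sums $\sum_i x_i\langle y_i,\cdot\rangle$ with $\sum_i\|x_i\|\|y_i\|<\infty$. It is dense in $K(H_\A)$ and has the same $K$-theory. Let $(e_j)$ be the standard basis. For $T\in\Lo$, and for $T\ge0$, put $\Tr_\tau T=\sum_j\tau(\langle e_j,Te_j\rangle)$. This is a bounded trace on $\Lo$. For a piecewise $C^1$ path $u=(u_s)$ of unitaries in $1+\Lo$ let
$$\Delta_\tau(u)=\frac1{2\pi i}\int_0^1\Tr_\tau(u_s'u_s^{-1})\,ds.$$
If $u$ is a loop with Bott class $\xi\in K_0(\A)$, then $\Delta_\tau(u)=\tau(\xi)$ \cite{HS}.

The operator $b=a_D-a_D^2$ lies in $\Lo$. Indeed $\phi(D)b=b$ for some compact $\phi(D)$. If $f\in\Lo$ and $\|\phi(D)-f\|<1$, then $b=(1-\phi(D)+f)^{-1}fb$. It follows that $u_D\in1+\Lo$.

\begin{theorem}\label{det}
Let $\A$ be as above and let $D\in RSF(H_\A)$ with $p_D\ne0,1$. Then $D$ has a generalized spectral section if and only if there is a piecewise $C^1$ path $u$ of unitaries in $1+\Lo$ from $1$ to $u_D$ such that
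$$-\Tr_\tau(1-a_D)<\Delta_\tau(u)<\Tr_\tau(a_D)\qquad\text{for all }\tau\in T(\A).$$
\end{theorem}

\begin{proof}
Suppose that $D$ has a stable section $P$ of order $n$, and let $k=(0\oplus a_D)-P$. We may assume $k\in\Lo$. To see this, choose a selfadjoint $k'\in\Lo$ with $\|k-k'\|<\frac12$ and set $T=(0\oplus a_D)-k'$. Then $1_{\ge1/2}(T)-T$ is a multiple of $T^2-T\in\Lo$, and we replace $P$ by $1_{\ge1/2}(T)$. The path $v_s=e^{2\pi i(P+sk)}$ runs from $1$ to $1\oplus u_D$. By Duhamel's formula it is $C^1$ in $1+\Lo$ and $\Delta_\tau(v)=\Tr_\tau k$. Furthermore
\begin{equation}\label{traces}
\Tr_\tau P=\Tr_\tau a_D-\Tr_\tau k,\qquad \Tr_\tau(1-P)=n+\Tr_\tau(1-a_D)+\Tr_\tau k.
\end{equation}

If $D$ has a lift, we can take $n=0$. Both traces in (\ref{traces}) are positive, since $P\neq0,1$ and $\tau$ is faithful. So $u=v$ satisfies the inequalities.

Conversely, let $u$ be given. Then $\ind^o(D)=0$, so $P$ and $v$ exist. The paths $1\oplus u$ and $v$ have the same endpoints. Hence there is $\xi\in K_0(\A)$ with $\Delta_\tau(u)=\Tr_\tau k+\tau(\xi)$ for all $\tau$. By (\ref{traces}) the inequalities become
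$$\tau(\xi)<\Tr_\tau P,\qquad n-\tau(\xi)<\Tr_\tau(1-P).$$
Let $P_N$ be the upper left $N\times N$ corner of $P$. The continuous functions $\tau(P_N)$ and $\tau(1_N-P_N)$ increase to the right hand sides, and $T(\A)$ is compact. So for large $N$ and all $\tau$ we have $\tau(\xi)<d_\tau(P_N)$ and $n-\tau(\xi)<d_\tau(1_N-P_N)$. Strict comparison and (d) give (\ref{cond}).
\end{proof}

Traces also enter the splitting problem for extensions by simple algebras with continuous scale, see \cite{GLN}.

\section{The spectral flow}

\subsection{A single path}

\begin{prop}\label{onepath}
Let $H$ be as in Theorem \ref{crit} and let $(D_t)$ be a path on $H$ with invertible endpoints. It has a stable section $(P_t)$ of some order $n$, and
$$\spfl(D_t)=\ind(P_0,1_n\oplus1_{\ge0}(D_0))-\ind(P_1,1_n\oplus1_{\ge0}(D_1)).$$
Trivializing families for $(D_t)$ itself exist locally if and only if $n[1]\in\Sigma(P_t)+\Sigma(1-P_t)$ for every $t$.
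\end{prop}

\begin{proof}
The index of the path in $K_1(C([0,1],\A))\cong K_1(\A)$ equals $\ind^o(D_0)=0$. So $(P_t)$ exists by Lemma \ref{stable}. By Lemma \ref{lift} the path $(1_n\oplus D_t)$ has a generalized spectral section $(P'_t)\equiv(P_t)$ over $[0,1]$. This path has the same spectral flow as $(D_t)$, and $\ind(P'_t,P_t)$ is constant. Thus the formula follows from (\ref{wahl}) and the additivity of the relative index. The last assertion combines Lemma \ref{local} and Theorem \ref{crit}.
\end{proof}

\subsection{Removing the hypothesis}

Given a sequence $(a_k)$ as in (R), write
$$\alpha_N=a_1\oplus\dots\oplus a_N,\qquad \beta_N=(1-a_1)\oplus\dots\oplus(1-a_N).$$
The existence of $m$ and $p$ satisfying (\ref{R}) is equivalent to
\begin{equation}\label{R2}
[1]\in\Sigma(\alpha_N)+\Sigma(\beta_N).
\end{equation}
Indeed, given (\ref{R}), we have $[p]-m[1]\in\Sigma(\alpha_N)$. Adding a complement of $p$ to both sides of the second relation shows that $(m+1)[1]-[p]\in\Sigma(\beta_N)$. Given (\ref{R2}), take $l$ and $V_\pm$ as in (e). Then (\ref{R}) holds with $m=2l$ and $\Ran p\cong V_+\oplus\A^l$.

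Let $\psi:[0,1]\to[0,1]$ be zero on $[0,\frac13]$, one on $[\frac23,1]$, and linear in between.

\begin{theorem}\label{main}
For a unital $C^*$-algebra $\A$ the following are equivalent.
\begin{enumerate}
\item For every path on $H_\A$ with invertible endpoints, trivializing families exist locally. Consequently $\spfl_i(D_t,0,0)$ is defined and equals $\spfl(D_t)$.
\item The same holds for all such paths that have compact resolvents on $C([0,1],H_\A)$.
\item Every $D\in RSF(H_\A)$ with $\ind^o(D)=0$ has a generalized spectral section.
\item For every orthogonal decomposition $H_\A=E_+\oplus E_-$ and every $n\ge1$ we have $n[1]\in\Sigma(E_+)+\Sigma(E_-)$.
\item $\A$ has property {\rm(R)}.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove $1\Rightarrow2\Rightarrow4\Rightarrow5\Rightarrow3\Rightarrow1$. The first implication is trivial.

\emph{$2\Rightarrow4$.} Identify $E_+\oplus E_-$ with $\A^n\oplus H_\A$. Let $P$ be the projection onto $E_+$ and $F$ the compression of $2P-1$ to $H_\A$. Then $\|F\|\le1$ and $F^2\equiv1$. We first pass to an operator with compact resolvents, by a device of Joachim \cite{J}. Let $L$ be the diagonal operator with entries $1-2^{-j}$, $j\ge1$, and let $G=LFL\equiv F$. The compact operator $1-G^2$ dominates $1-L^2$, so it is strictly positive in $K(H_\A)$ and has dense range. By \cite[Theorem 10.4]{La}, $G$ is the bounded transform of a regular selfadjoint operator $D$. Since $(1+D^2)^{-1}=1-G^2$, the resolvents of $D$ are compact. Thus $\chi(D)\equiv F$, and $P$ is a stable section of order $n$ for $D$. By Lemma \ref{lift} there is a compact selfadjoint $A$ such that $(1_n\oplus D)+A$ is invertible.

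Next we place $D$ on a path by sending the summand $\A^n$ to infinity. Let $r(t)=|2t-1|$, and consider the Hilbert $C([0,1],\A)$-module and the operator
$$\mathcal E=C_0([0,1]\setminus\{\tfrac12\},\A^n)\oplus C([0,1],H_\A),\qquad \widetilde D=(r^{-1}\oplus D)+rA.$$
The operator $r^{-1}\oplus D$ is regular and selfadjoint with compact resolvents, and $rA\in K(\mathcal E)$. So $\widetilde D$ is regular and selfadjoint with compact resolvents. Its fibers at $0$ and $1$ equal $(1_n\oplus D)+A$. Its fiber at $\frac12$ is $D$. By Kasparov's Stabilization Theorem, $\mathcal E\cong C([0,1],H_\A)$. Hence $\widetilde D$ becomes a path as in 2 whose member at $\frac12$ is unitarily equivalent to $D$. It follows that $D$ has a trivializing operator, and Theorem \ref{crit} gives 4.

\emph{$4\Rightarrow5$.} Let $E_+=\bigoplus_k\ov{a_k\A}$ and $E_-=\bigoplus_k\ov{(1-a_k)\A}$. The module $\ov{a_k\A}\oplus\ov{(1-a_k)\A}$ contains the vector $x=(a_k^{1/2},(1-a_k)^{1/2})$ with $\langle x,x\rangle=1$. So it has $\A$ as a summand. Therefore $E_+\oplus E_-$ has $H_\A$ as a summand, and is isomorphic to $H_\A$ by the Stabilization Theorem. By 4 and (b),
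\begin{equation}\label{Rn}
\text{for each $n\ge1$ there is $N$ with }n[1]\in\Sigma(\alpha_N)+\Sigma(\beta_N).
\end{equation}
The case $n=1$ is (\ref{R2}).

\emph{$5\Rightarrow3$.} Let $P$ be a stable section for $D$ of minimal order $n$, and suppose $n\ge1$. For each $i$ we have $\langle e_j,Pe_i\rangle\to0$ as $j\to\infty$. Hence there are $j_1<j_2<\dots$ with
$$\sum_{k\ne l}\|\langle e_{j_k},Pe_{j_l}\rangle\|<\tfrac13.$$
Put $b_k=\langle e_{j_k},Pe_{j_k}\rangle$ and $a_k=\psi(b_k)$. Choose $N$ such that (\ref{R2}) holds. The compression $P_N$ of $P$ to the span of $e_{j_1},\dots,e_{j_N}$ is at distance less than $\frac13$ from $b=b_1\oplus\dots\oplus b_N$. Recall that $\|x-y\|<\delta$ implies $(x-\delta)_+\precsim y$ for positive $x,y$. Thus
$$\alpha_N\precsim(b-\tfrac13)_+\precsim P_N,\qquad\beta_N\precsim(\tfrac23-b)_+\precsim1_N-P_N.$$
By (c) and (d) we get $[1]\in\Sigma(P)+\Sigma(1-P)$. Now $P$ is also a stable section of order one for $1_{n-1}\oplus D$ on $\A^{n-1}\oplus H_\A\cong H_\A$. By Theorem \ref{crit} this operator has a lift. That lift is a stable section of order $n-1$ for $D$, a contradiction. So $n=0$.

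\emph{$3\Rightarrow1$.} The unitaries $u_{D_t}$ are norm continuous in $t$, so $\ind^o(D_t)=0$ for all $t$. Apply Lemma \ref{local} and (\ref{wahl}).
\end{proof}

\subsection{Global trivializing families}

The definitions of the spectral flow in \cite{DZ,LP} use one spectral section for the whole path. The corresponding question for Wahl's paths has the following answer.

\begin{theorem}\label{global}
For a unital $C^*$-algebra $\A$ the following are equivalent.
\begin{enumerate}
\item Every path on $H_\A$ with invertible endpoints has a trivializing family over $[0,1]$.
\item $-[1]\in K_0(\A)^+$.
\item $\A$ has no normalized $2$-quasitrace.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{crit} over $C([0,1],\A)$, whose ordered $K_0$-group we identify with that of $\A$. If 2 holds, then $n[1]\in\Sigma(0)$ for all $n$. So (\ref{cond}) holds for every stable section, and 1 follows.

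Assume 1. Take $a_k(t)=t$ in the step $4\Rightarrow5$ above. It shows that the sum of $E_+=C_0((0,1],H_\A)$ and $E_-=C_0([0,1),H_\A)$ is isomorphic to $C([0,1],\A\oplus H_\A)$. The projection $(P_t)$ onto $E_+$ has $P_0=0$ and $P_1=1$. So the compression of $2P_t-1$ to $H_\A$ is a path from $-1$ to $1$, and $(P_t)$ is a stable section of order one for it. By Theorem \ref{crit}, $[1]=\xi_++\xi_-$ with $\xi_\pm\in\Sigma(E_\pm)$. Evaluating $\xi_+$ at $0$ and $\xi_-$ at $1$ shows that $\xi_\pm\in-K_0(\A)^+$. This proves 2.

A normalized quasitrace gives a state on $K_0(\A)$, which excludes 2. If 2 fails, then no negative multiple of $[1]$ is positive, so $K_0(\A)$ has a state \cite{GH}. Every such state comes from a quasitrace \cite{BR}.
\end{proof}

\subsection{The odd spectral flow}

\begin{prop}
Over any unital $\A$, every path of odd operators on $H_\A^+\oplus H_\A^-$ with invertible endpoints has an odd trivializing family over $[0,1]$. Hence the identity $\spfl_i^o=\spfl^o$ of \cite[\S8.2]{W} holds for all such paths.
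\end{prop}

\begin{proof}
Write $D$ for the path. The part $\chi(D)^+$ is unitary modulo compact operators on the standard module over $C([0,1],\A)$. Its index vanishes because $D_0$ is invertible. So it is a compact perturbation of an invertible operator \cite{Mi}, \cite[Ch.~17]{WO}, and hence of the unitary part of that operator. This gives a lift $Q$ with $2Q-1$ odd. The operator $A$ in the proof of Lemma \ref{lift} is then odd, since $w$ and $\phi$ are even.
\end{proof}

\section{Property (R) and traces}

Assume $T(\A)\neq\emptyset$. Let $\Aff T(\A)$ be the space of real continuous affine functions on $T(\A)$ with the supremum norm. For $\xi\in K_0(\A)$ and selfadjoint $a\in\A$ let $\hat\xi$ and $\hat a$ be the functions given by evaluation of traces. Put $\Lambda=\{\hat\xi~|~\xi\in K_0(\A)\}$.

\begin{ddd}
An {\rm escaping ray} is a $1$-Lipschitz map $\gamma:[0,\infty)\to\Aff T(\A)$ with $\gamma(0)=0$ for which the non-decreasing function $s\mapsto s-\dist(\gamma(s),\Lambda)$ is bounded.
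\end{ddd}

We use the following comparison condition.
\begin{itemize}
\item[(C)] There is $r\ge0$ such that $\xi\in\Sigma(b)$ whenever $\xi\in K_0(\A)$, $b$ is a positive matrix over $\A$, and $\tau(\xi)+r<d_\tau(b)$ for all $\tau\in T(\A)$.
\end{itemize}
By (c) it holds for exact algebras with finite radius of comparison in the sense of \cite{To}. In particular it holds for finite simple exact algebras that absorb the Jiang--Su algebra $\Z$, since these have strict comparison \cite{Ro}.

\begin{theorem}\label{rays}
If $\A$ has property {\rm(R)}, there is no escaping ray. If $\A$ satisfies {\rm(C)}, the converse holds as well.
\end{theorem}

\begin{proof}
Assume (R), and let $\gamma$ be $1$-Lipschitz with $\gamma(0)=0$. The functions $s\pm\gamma(s)$ on $T(\A)$ are nonnegative and increase with $s$. Put
$$s_k=3\cdot2^{k-1},\qquad g_k=\frac{s_k+\gamma(s_k)}{2s_k}.$$
Then $0\le g_k\le1$. Every $g\in\Aff T(\A)$ is of the form $\hat h$ with $\|h\|$ arbitrarily close to $\|g\|$ \cite{CP}. Applying this to $g_k-\frac12$ we find $0\le b_k\le1$ in $\A$ with $\|\hat b_k-g_k\|<2^{-k}/3$. Let $a_k=\psi(b_k)$. By Markov's inequality $d_\tau(a_k)\le3\tau(b_k)$ and $d_\tau(1-a_k)\le3\tau(1-b_k)$. For $k\le N$ we have
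$$3g_k\le2^{-k}(s_N+\gamma(s_N)),\qquad3(1-g_k)\le2^{-k}(s_N-\gamma(s_N)).$$
Summing over $k$, we obtain for all $N$ and $\tau$
$$d_\tau(\alpha_N)\le s_N+\gamma(s_N)(\tau)+1,\qquad d_\tau(\beta_N)\le s_N-\gamma(s_N)(\tau)+1.$$
Let $m\ge1$. By Theorem \ref{main}, (\ref{Rn}) holds for $n=2m$. So there are $N$ and $\xi$ with
$$\hat\xi\le s_N+\gamma(s_N)+1,\qquad2m-\hat\xi\le s_N-\gamma(s_N)+1.$$
This says that $\|\hat\xi-m-\gamma(s_N)\|\le s_N+1-m$. Since $\hat\xi-m\in\Lambda$ and $m$ is arbitrary, $\gamma$ is not escaping.

Now assume (C) and that there is no escaping ray. Given $(a_k)$, define
$$\gamma(N/2)=\sum_{k\le N}(\hat a_k-\tfrac12)$$
and interpolate linearly. Then $\gamma$ is $1$-Lipschitz. As it is not escaping, there are $N$ and $\xi$ with $\|\hat\xi-\gamma(N/2)\|<N/2-r-1$. Hence for all $\tau$
$$\tau(\xi)+r<\tau(\alpha_N)\le d_\tau(\alpha_N),\qquad1-\tau(\xi)+r<\tau(\beta_N)\le d_\tau(\beta_N).$$
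Now (C) gives (\ref{R2}).
\end{proof}

\begin{cor}\label{sep}
If $\A$ has property {\rm(R)}, then $K_0(\A)$ separates the tracial states. The converse holds if $\A$ satisfies {\rm(C)} and has finitely many extremal tracial states.
\end{cor}

\begin{proof}
If two different tracial states agree on $K_0(\A)$, there is a functional $\lambda$ of norm one on $\Aff T(\A)$ that vanishes on $\Lambda$. Choose $f_k$ with $\|f_k\|\le1$ and $\lambda(f_k)\ge1-2^{-k}$. Interpolate $\gamma(N)=f_1+\dots+f_N$ linearly. Then $\dist(\gamma(s),\Lambda)\ge\lambda(\gamma(s))\ge s-1$, so $\gamma$ is escaping.

For the converse, the group $\Lambda$ contains $1$ and separates points. So it spans the finite dimensional space $\Aff T(\A)$. Therefore $\dist(\cdot,\Lambda)$ is bounded, and there is no escaping ray.
\end{proof}

{\bf Remarks.} In infinite dimensions the ray condition lies strictly between separation of traces and boundedness of $\dist(\cdot,\Lambda)$. Both of the following pairs $(\Aff T(\A),\Lambda)$ are realized by simple nuclear $\Z$-stable algebras, by \cite{El} and tensoring with $\Z$.

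(1) In $C(\mathbb N\cup\{\infty\},\mathbb R)$ let $\Lambda$ be generated by $1$ and the functions $k\delta_k$, $k\ge1$. Then $\dist(\frac k2\delta_k,\Lambda)\ge k/4$, but there is no escaping ray. Indeed, let $\gamma$ be $1$-Lipschitz and $c>0$. The intervals $I_k(s)=\gamma(s)(k)+[c-s,s-c]$ increase with $s\ge c$. The interior of $I_\infty(c+1)$ contains an integer $M$, so $M\in I_k(c+1)$ for all but finitely many $k$. For large $s$ each remaining $I_k(s)$ meets $M+k\mathbb Z$. Thus $\dist(\gamma(s),\Lambda)\le s-c$.

(2) In $C([0,1],\mathbb R)$ let $\Lambda$ be generated by $1$ and the functions $k\cos(\pi kt)$, $k\ge1$. It separates traces, and its bounded subsets are finite. Enumerate $\Lambda=\{x_j\}$. Choose distinct points $t_j$ and signs $\sigma_j$ with $\sigma_jx_j(t_j)\ge\|x_j\|/2$. Choose $f_k$ with $\|f_k\|\le1$ and $f_k(t_j)=-\sigma_j$ whenever $\|x_j\|\le4k$. Then $\gamma(N)=f_1+\dots+f_N$ satisfies $-\sigma_j\gamma(N)(t_j)\ge N-\|x_j\|/2$. Hence $\|\gamma(N)-x_j\|\ge N$ for all $j$, and $\gamma$ defines an escaping ray.

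\section{Applications}

(I) Algebras of real rank zero have property (R), with $N=1$ and $m=0$. Choose an invertible selfadjoint $h$ with $\|h-a_1+\frac12\|<\frac14$ and let $p=1_{\ge0}(h)$. Then $p\precsim a_1$ and $1-p\precsim1-a_1$. This recovers the known lifting result. By Theorem \ref{global}, algebras without quasitraces have (R). By Corollary \ref{sep}, so does every simple exact $\Z$-stable algebra with a unique trace, for example $\Z$ itself.

(II) The algebra $C(X)$ has (R) if and only if $X$ is totally disconnected. Indeed, ranks of vector bundles do not separate two points of the same component, and in the totally disconnected case the real rank is zero. So Wahl's hypothesis is a true restriction for families over any connected base with more than one point. Since (R) passes to quotients, it also fails for the full $C^*$-algebra of every group that maps onto $\mathbb Z$.

(III) Reduced group $C^*$-algebras can behave differently. A nontrivial group $\Gamma$ is a \emph{Powers group} if the following holds. For every finite $F\subset\Gamma\setminus\{1\}$ and every $N$ there are $C\subset\Gamma$ and $g_1,\dots,g_N\in\Gamma$ such that $fC\cap C=\emptyset$ for $f\in F$ and the sets $g_k(\Gamma\setminus C)$ are pairwise disjoint. Nonabelian free groups and torsion-free non-elementary hyperbolic groups are examples \cite{H}.

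\begin{prop}
If $\Gamma$ is a Powers group, then $C^*_r(\Gamma)$ has property {\rm(R)}, with $N=49$.
\end{prop}

\begin{proof}
We apply the averaging argument of Powers \cite{Po} to several elements at once. Let $x_1,\dots,x_{25}\in\mathbb C\Gamma$ be supported in $F$ and of norm at most one. Choose $C$ and $g_1,\dots,g_{25}$ as above. Let $y_k=g_kx_kg_k^{-1}$, and let $q_k$ be the projection onto $l^2(g_k(\Gamma\setminus C))$. Then $(1-q_k)y_k(1-q_k)=0$, so $y_k=q_ky_k+(1-q_k)y_kq_k$. As the $q_k$ are pairwise orthogonal, $\|\sum_ky_k\|\le2\sqrt{25}=10$.

Let $\tau$ be the canonical trace. Among $a_1,\dots,a_{49}$, or among $1-a_1,\dots,1-a_{49}$, there are $25$ elements $c_k$ with $\tau(c_k)\ge\frac12$. Approximating $c_k-\tau(c_k)$ by elements $x_k$ as above, we find $g_k$ with
$$\sum_kg_kc_kg_k^{-1}\ge\tfrac{25}2-11>0.$$
So $1\precsim\bigoplus_kc_k$. Hence one of $\Sigma(\alpha_{49})$, $\Sigma(\beta_{49})$ contains $[1]$, and the other contains $0$.
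\end{proof}

(IV) Condition (C) cannot be omitted from Theorem \ref{rays} or Corollary \ref{sep}. The example uses the construction and the Euler class argument of Villadsen \cite{V}.

\begin{prop}
There is a simple unital separable AH algebra $\A$ with a unique tracial state that does not have property {\rm(R)}.
\end{prop}

\begin{proof}
Let $n_i=i2^i$, $Y_j=\prod_{i=1}^j\mathbb{C}P^{n_i}$ and $X_j=[0,1]\times Y_j$, where $Y_0$ is a point. Let $L_i$ be the pullback of the tautological line bundle on the $i$-th factor, and let $\theta$ be the trivial line bundle. The bundle
$$V_j=\theta\oplus\bigoplus_{i=1}^j2^{i-1}L_i$$
has rank $2^j$. Let $\A_j$ be the algebra of continuous sections of $\End V_j$ over $X_j$. Choose $x_j\in X_j$ such that for each $i$ the images in $X_i$ of the points $x_j$, $j\ge i$, are dense. Identify the fiber of $V_j$ at $x_j$ with $\mathbb C^{2^j}$. Using $V_{j+1}=V_j\oplus(\mathbb C^{2^j}\otimes L_{j+1})$, define
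$$\A_j\to\A_{j+1},\qquad f\mapsto(f\circ\mathrm{pr})\oplus(f(x_j)\otimes1),$$
and let $\A$ be the inductive limit. A nonzero $f\in\A_i$ has a nowhere vanishing image in some $\A_j$, so $\A$ is simple. The normalized fiberwise trace of the image of $f$ in $\A_j$ is within $2^{i-j}\|f\|$ of a constant, so $\A$ has a unique tracial state.

Let $a_k$ be the image of the scalar function $t\in\A_{k-1}$, where $t$ is the coordinate of $[0,1]$. For $j\ge k$ the element $a_k\in\A_j$ is the direct sum of $t\cdot1$ on $V_{k-1}$ and an endomorphism of $Z_k=\bigoplus_{i=k}^j2^{i-1}L_i$. So on $\{0\}\times Y_j$ the range of $a_k$ lies in $Z_k$. On $\{1\}\times Y_j$ the range of $1-a_k$ lies in $Z_k$. Let $Z=\bigoplus_{k=1}^jZ_k$. Then $2Z=\bigoplus_{i\le j}n_iL_i$ has top Chern class $\prod_ic_1(L_i)^{n_i}\ne0$.

Suppose that (\ref{R}) holds for this sequence. We may assume that $p$ is a projection over some $\A_i$. The left hand sides in (\ref{R}) are projections, so both relations already hold over $\A_j$ for some $j\ge N$. The range of $p$ is a vector bundle on $X_j$, and it is isomorphic to the pullback of a bundle $U$ on $Y_j$. The first relation, at $t=0$, embeds $U$ in $mV_j\oplus Z$. The second, at $t=1$, embeds $(m+1)V_j$ in $U\oplus Z$. Hence
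$$mV_j\oplus2Z\cong(m+1)V_j\oplus W$$
for some bundle $W$. So $2Z$ and $V_j\oplus W$ have the same rank and the same Chern classes. But $V_j\oplus W$ contains $\theta$, so its top Chern class vanishes. This is a contradiction.
\end{proof}

For this algebra $\A\otimes\Z$ has property (R) by (I), and the embedding $\A\to\A\otimes\Z$ induces isomorphisms on $K$-groups and on traces. Thus the $K$-groups, the traces and their pairing do not determine whether the hypothesis in Wahl's theorem can be dropped.

\end{document}
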